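# Harder–Narasimhan filtrations from Hom-vanishing alone, in discrete and continuous rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Chen constructed functorial Harder–Narasimhan (HN) filtrations in arithmetic exact categories under three hypotheses, and asked whether one of them can be removed. We remove two of them and show that the third is necessary and sufficient. The same argument extends the theorem of Chen and Jeannin from convex slope functions on lattices to posets and categories without sums of subobjects. We then give a necessary and sufficient criterion for real-valued rank, with completeness in place of chain conditions. For filtered Hilbert modules over finite von Neumann algebras, where the HN filtration can be continuous, we prove a tensor product theorem and a Kempf–Ness formula.

## 1. Introduction

### 1.1 Previous results

Chen [Ch] considers an arithmetic exact category with an additive degree and an additive rank, the rank being a positive integer on nonzero objects. His hypotheses are:

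- **(HN1)** In each nonzero object the supremum of the slopes of subobjects is attained, and there is a largest subobject attaining it.
- **(HN2)** There is no nonzero compatible morphism from a semistable object to a semistable object of smaller slope.
- **(K)** Every epimorphism of the underlying exact category has a kernel.

He deduces existence of HN flags from (HN1) and uniqueness from (HN2) [Ch, Theorem 4.3]. He proves that the associated $\mathbb R$-filtration is functorial, assuming also (K) when the arithmetic structure is nontrivial [Ch, Theorem 5.3]. After Corollary 4.8 he leaves open whether (K) can be removed.

Later theorems prove (HN1) from additional structure. André [An1] and Li [Li] use proto-abelian categories, in which all kernels and cokernels exist. Cornut [Co] uses modular lattices of finite length. Chen and Jeannin [CJ, Theorem 1.1] allow any bounded lattice, with slopes in a complete totally ordered set, under a convexity hypothesis and two chain conditions; see also [Yu]. In all four works subobjects form a lattice and the filtration is finite. Bridgeland [Br] allows real ranks, but also requires finite filtrations.

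For finite-dimensional multifiltered vector spaces, the HN filtration commutes with tensor products. This is due to Faltings and Wüstholz [FW]; see also [To, An2, Co]. Chen and Yuan [CY] recently proved the analogue for Hermitian adelic bundles of finite rank. The description of semistability by metrics in finite dimension comes from Kempf–Ness theory [KN, Kl].

### 1.2 New results

**Theorem 1.** *In an arithmetic exact category with a degree and a rank function, the following are equivalent:*

1. *(HN2) holds.*
2. *Every object has a unique HN flag, and every compatible morphism preserves the associated $\mathbb R$-filtrations.*

*Moreover, (HN2) implies (HN1).*

Thus both (HN1) and (K) can be deleted from Chen's theorems. We prove this in a more general framework.

A **category with exact sequences** is an essentially small category with a zero object and an isomorphism-closed class of kernel–cokernel pairs $A\rightarrowtail X\twoheadrightarrow X/A$, subject to the two axioms below. These pairs are called exact, and their arrows admissible. *Subobject* and *quotient* always mean admissible ones. For subobjects of $X$, we write $A\le B$ if $A\to X$ factors through an admissible monomorphism $A\to B$.

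- **(S1)** The maps $0\to X$ and $\mathrm{id}_X$ are admissible monomorphisms, and admissible monomorphisms compose.
- **(S2)** If $A\le B\le X$, then $B/A\to X/A\to X/B$ is exact. Every subobject of $X/A$ has the form $B/A$ for such a $B$.

Exact categories and proto-abelian categories are examples. We assume neither additivity nor the existence of other kernels, images or sums.

Let $\Lambda$ be a complete totally ordered set. A **slope function** is an isomorphism-invariant $\Lambda$-valued function on nonzero objects such that
$$\mu(X)\ge\min\{\mu(A),\mu(X/A)\}\qquad(0<A<X).\tag{1}$$
Let $\mu^-(X)$ be the infimum of $\mu$ over the nonzero quotients of $X$, and $\mu^+(X)$ its supremum over the nonzero subobjects. As in [CJ], an object $X\neq0$ is **semistable**, of slope $\mu^-(X)$, if $\mu^-(A)\le\mu^-(X)$ whenever $0<A\le X$.

An **HN flag** is a chain $0=X_0<\dots<X_n=X$ with semistable factors of strictly decreasing slopes. We let $F^\lambda X$ be the largest $X_i$ all of whose factors have slope $\ge\lambda$.

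**Theorem 2.** *Assume:*

- **(N)** *No object has an infinite strictly increasing sequence of subobjects.*
- **(D)** *There is no infinite sequence $X_1>X_2>\cdots$ with $\mu^-(X_1)<\mu^-(X_2)<\cdots$.*

*Then the following are equivalent:*

- **(H)** $\operatorname{Hom}(X,Y)=0$ *whenever $X,Y$ are semistable and $\mu^-(X)>\mu^-(Y)$.*
- *Every object has a unique HN flag, and every morphism $X\to Y$ maps $F^\lambda X$ into $F^\lambda Y$.*

This contains [CJ, Theorem 1.1], with the same chain conditions (§2.2). It removes the lattice hypothesis and replaces convexity by a necessary and sufficient condition.

Next let $\operatorname{rk}$ and $\deg$ be **real-valued** functions, additive on exact sequences, with $\operatorname{rk}X>0$ for $X\ne0$. Put $\mu=\deg/\operatorname{rk}$ and $d_\lambda=\deg-\lambda\operatorname{rk}$, and define
$$\mathcal T_\lambda=\{X:\ d_\lambda(Q)\ge0\text{ for all quotients }Q\text{ of }X\},$$
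$$\mathcal U_\lambda=\{X:\ d_\lambda(A)<0\text{ for all }0<A\le X\}.$$
The following completeness condition is automatic when the rank is integer-valued.

- **(C)** Every increasing sequence of subobjects $A_n$ of $X$ has an upper bound $A$, its *union*, such that a morphism out of $X$ vanishing on all $A_n$ vanishes on $A$. Every decreasing sequence has a lower bound $A$, its *intersection*, such that a morphism to $X$ factoring through all $A_n$ factors through $A$. In both cases $\operatorname{rk}A=\lim\operatorname{rk}A_n$ and $\deg A\ge\limsup\deg A_n$.

**Theorem 3.** *Under (C), the following are equivalent:*

- **(V)** $\operatorname{Hom}(X,Y)=0$ *whenever* $\mu^-(X)>\mu^+(Y)$.
- *There are functorial subobjects $F^\lambda X\le X$, for $\lambda\in\mathbb R$, with $F^\lambda X\in\mathcal T_\lambda$ and $X/F^\lambda X\in\mathcal U_\lambda$.*

*When they hold:*

(a) *$F^\lambda X$ is the largest subobject of $X$ maximizing $d_\lambda$. In particular it is unique.*

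(b) *The filtration is decreasing, left continuous, separated and exhaustive.*

(c) *The measure defined by $\nu_X([\lambda,\infty))=\operatorname{rk}F^\lambda X$ has finite first moment, and*
$$\deg X=\int t\,d\nu_X(t),\qquad \max_{A\le X}d_\lambda(A)=\int(t-\lambda)_+\,d\nu_X(t).$$

(d) *The object $F^\lambda X/\bigcup_nF^{\lambda+1/n}X$ is zero or semistable of slope $\lambda$.*

No boundedness of slopes or degrees is assumed. For supermodular functions on complete lattices, existence and monotonicity of maximizers are classical [Top, MR]. Theorem 3 needs neither a lattice nor supermodularity.

Our application is to objects $X=(H;a_1,\dots,a_n)$, where $H$ is a finitely generated Hilbert module over a tracial von Neumann algebra and the $a_i$ are finite $\mathbb R$-filtrations. Write $\widehat a$ for the self-adjoint operator whose spectral filtration is $a$. Precise definitions are in §5.

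**Theorem 4.** *Theorem 3 applies to these objects, with von Neumann dimension as rank. The HN filtration of $X$ is the spectral filtration of a bounded self-adjoint operator $h_X$. Moreover:*

(a) *$h_{X\otimes Y}=h_X\otimes1+1\otimes h_Y$, so $\nu_{X\otimes Y}=\nu_X*\nu_Y$. The operator $h_X$ is unchanged by trace-preserving extension of scalars.*

(b) *For every $\lambda\in\mathbb R$,*
$$\int(t-\lambda)_+\,d\nu_X(t)=\inf_{g\in\operatorname{End}(H)^\times}\operatorname{Tr}\Big(\sum_i\widehat{ga_i}-\lambda\Big)_+ .$$
*In particular, $X\ne0$ satisfies $\mu^+(X)=\mu(X)$ if and only if $\inf_g\big\|\sum_i\widehat{ga_i}-\mu(X)\big\|_1=0$.*

(c) *Every Borel probability measure on $[2,3]$ equals $\nu_X$ for an object $X$ given by five projections.*

For a nonatomic measure in (c), (HN1) fails and there is no finite HN flag. So the finite theories above do not apply to this category. To my knowledge Theorems 1–3 are new, and so is Theorem 4 beyond finite dimension.

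## 2. Finite filtrations

### 2.1 Proof of Theorem 2

Suppose HN flags are unique and functorial, and let $X,Y$ be semistable with $\lambda=\mu^-(X)>\mu^-(Y)$. Then $F^\lambda X=X$ and $F^\lambda Y=0$, so $\operatorname{Hom}(X,Y)=0$.

Conversely, assume (H). Let $\mathcal P_\lambda$ be the class of objects having a finite flag with semistable factors of slopes $\ge\lambda$, in any order. Define $\mathcal N_\lambda$ in the same way with slopes $<\lambda$. Both classes contain $0$ and are closed under extensions, by (S1) and (S2). Induction on the lengths of the flags, using the universal properties of kernels and cokernels, gives
$$\operatorname{Hom}(\mathcal P_\lambda,\mathcal N_\lambda)=0.\tag{2}$$

Hence $X$ has at most one subobject $B$ with $B\in\mathcal P_\lambda$ and $X/B\in\mathcal N_\lambda$, and morphisms preserve such subobjects. Any HN flag provides one, namely $F^\lambda X$. This proves uniqueness and functoriality.

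It remains to prove existence. Call an object *good* if it has an HN flag, and *bad* otherwise. Call $X$ *critical* if it is bad but $X/A$ is good for every $A\ne0$. By (N) and (S2), every bad object has a critical quotient. Applying (2) to the last factor of an HN flag shows:

$(*)$ *A good quotient of an object of $\mathcal P_\lambda$ has all its HN slopes $\ge\lambda$.*

**Claim 1.** *If $X\in\mathcal P_\lambda$ is critical, then $\mu^-(X)\ge\lambda$.*

By $(*)$, all quotients of $X$ lie in $\mathcal P_\lambda$. By (1) and the inequality $\mu\ge\mu^-$, every nonzero object of $\mathcal P_\lambda$ has $\mu\ge\lambda$. The claim follows.

**Claim 2.** *A critical object $X$ has a bad subobject $B\in\mathcal P_\lambda$ for some $\lambda>\mu^-(X)$.*

The object $X$ is not semistable. Pass repeatedly to a subobject with larger $\mu^-$. By (D) this stops at a semistable $A\le X$ of slope $\lambda>\mu^-(X)$. Since $X/A$ is good, we can define $B$ by $B/A=F^\lambda(X/A)$. Then $B\in\mathcal P_\lambda$, and $X/B$ has an HN flag with slopes $<\lambda$. If $B$ were good, its slopes would be $\ge\lambda$ by $(*)$, and concatenating the two flags would show that $X$ is good. So $B$ is bad.

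Now suppose a bad object exists. Choose a critical object $X_0$, and put $B_0=X_0$ and $C_0=0$. Given a critical subquotient $X_k=B_k/C_k$, Claim 2 provides a bad subobject
$$B_{k+1}/C_k\in\mathcal P_{\lambda_k},\qquad\lambda_k>\mu^-(X_k).$$
Let $X_{k+1}=B_{k+1}/C_{k+1}$ be a critical quotient of it.

The subobjects $C_k\le X_0$ increase, so by (N) they are eventually constant. From then on $X_{k+1}$ is a critical subobject of $X_k$ lying in $\mathcal P_{\lambda_k}$. Claim 1 gives $\mu^-(X_{k+1})\ge\lambda_k>\mu^-(X_k)$, which contradicts (D). ∎

We record a consequence:
$$A\le X\text{ semistable of slope }\lambda\quad\Longrightarrow\quad A\le F^\lambda X.\tag{3}$$
Indeed, the preimage $B\ge A$ of $F^\lambda(X/A)$ satisfies $B\in\mathcal P_\lambda$ and $X/B\in\mathcal N_\lambda$, so $B=F^\lambda X$.

### 2.2 Posets

Every poset defines a category with exact sequences. Its objects are the intervals $[a,b]$, with all $[a,a]$ identified with $0$. There is exactly one nonzero morphism $[a,b]\to[c,d]$ when $a\le c$, $b\le d$ and $b\not\le c$, and none otherwise. A composite of nonzero morphisms is nonzero whenever a nonzero morphism between its ends exists. The exact sequences are
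$$[a,b]\to[a,c]\to[b,c]\qquad(a\le b\le c).$$
These are kernel–cokernel pairs. For example, a nonzero morphism $[x,y]\to[a,c]$ vanishes in $[b,c]$ exactly when $y\le b$, that is, when it factors through $[a,b]$. Axioms (S1) and (S2) are immediate.

Given a pay-off function $\rho$ as in [CJ], put $\mu([a,c])=\sup_{a<b\le c}\rho(a,b)$. Then (1) holds, $\mu^-$ is their function $\mu_A$, and (N) and (D) are their chain conditions. For convex $\rho$ on a lattice, they show in [CJ, §2.2] that
$$\mu_A(a,b)\le\mu_A(c,b\vee c)\qquad\text{if }a\le b\wedge c\text{ and }b\not\le c.$$
If $b\le d$ and $[c,d]$ is semistable, the right side is at most $\mu_A(c,d)$. So (H) holds, and Theorem 2 recovers [CJ, Theorem 1.1].

## 3. Proof of Theorem 1

Recall from [Ch, Definition 3.3] that each object $X$ of an exact category $\mathcal C$ is given a set of structures, a singleton for $X=0$. Structures pull back along admissible monomorphisms and push forward along admissible epimorphisms. Both operations are functorial, and they are mutually inverse for isomorphisms. There are two further axioms.

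- **(A6)** The two operations commute in bicartesian squares of admissible monomorphisms and epimorphisms.
- **(A7)** If $X\overset u\twoheadrightarrow Y\overset v\rightarrowtail Z$ and $u_*h_X=v^*h_Z$, then some structure $h$ on $X\oplus Z$ satisfies $(\mathrm{id},vu)^*h=h_X$ and $\mathrm{pr}_{2*}h=h_Z$.

A morphism $(X,h_X)\to(Z,h_Z)$ is *compatible* if it factors as
$$X\overset i\rightarrowtail W\overset p\twoheadrightarrow Z,\qquad i^*h_W=h_X,\quad p_*h_W=h_Z,\tag{4}$$
for some $(W,h_W)$. Compatible morphisms form a category $\mathcal C_A$.

Chen proves the two parts of the next lemma under (K) and its dual, respectively. We avoid these hypotheses by adding a direct summand. Standard facts on exact categories are in [Bü].

**Lemma 5.**

1. *If $\pi:X\twoheadrightarrow Y$ is an arithmetic quotient and $f\pi$ is compatible, then $f:Y\to Z$ is compatible.*
2. *If $u:Y\rightarrowtail Z$ is an arithmetic subobject and $uf$ is compatible, then $f:X\to Y$ is compatible.*

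*Proof.* In either case factor the compatible composite as in (4). Apply (A7) to the identity maps of $W$, and pull the resulting structure back by the automorphism $(w,w')\mapsto(w+w',w)$. This gives a structure $h$ on $W\oplus W$ with
$$(\mathrm{id},0)^*h=h_W=\mathrm{pr}_{1*}h .$$

(1) Let $q:W\twoheadrightarrow T$ be the quotient by $\ker\pi$, and let $j:Y\rightarrowtail T$ be the induced admissible monomorphism. Then $p=gq$ for some $g:T\to Z$, and $gj=f$. So $f$ factors as
$$Y\xrightarrow{(j,0)}T\oplus W\xrightarrow{g\,\mathrm{pr}_1}Z .$$

The second arrow is an admissible epimorphism. Indeed, after the automorphism $(t,w)\mapsto(t+qw,w)$ it becomes $(t,w)\mapsto gt+pw$. This is the admissible epimorphism $1\oplus p$ followed by $(t,z)\mapsto gt+z$, and the latter map is isomorphic to a projection.

Give $T\oplus W$ the structure $(q\oplus1)_*h$. By (A6) its pull-back to $Y$ is $\pi_*(i,0)^*h=h_Y$. Its push-forward to $Z$ is $(p\,\mathrm{pr}_1)_*h=h_Z$. So $f$ is compatible.

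(2) Let $T=W\times_ZY$, with its admissible arrows $k:T\rightarrowtail W$ and $r:T\twoheadrightarrow Y$. There is $g:X\to T$ with $kg=i$ and $rg=f$. So $f$ factors as
$$X\xrightarrow{(g,0)}T\oplus W\xrightarrow{r\,\mathrm{pr}_1}Y .$$

The automorphism $(t,w)\mapsto(t,w+kt)$ turns the first arrow into $(g,i)=(1\oplus i)\circ(g,\mathrm{id}_X)$, which is an admissible monomorphism. Give $T\oplus W$ the structure $(k\oplus1)^*h$. It pulls back to $(i,0)^*h=h_X$. By (A6) it pushes forward to $u^*(p\,\mathrm{pr}_1)_*h=h_Y$. ∎

By Lemma 5, an exact sequence of $\mathcal C$, with induced and quotient structures, is a kernel–cokernel pair in $\mathcal C_A$. Call a sequence of $\mathcal C_A$ exact if it is isomorphic to one of these. The lemma also shows that an isomorphism in $\mathcal C_A$ induces isomorphisms on corresponding arithmetic subobjects and quotients. So our subobjects are exactly Chen's. Axioms (S1) and (S2) follow from the same statements in $\mathcal C$, from functoriality of structures, and from (A6).

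The function $\mu=\deg/\operatorname{rk}$ satisfies (1). Conditions (N) and (D) hold because ranks are positive integers.

Our semistability agrees with Chen's, which is the condition $\mu^+(X)=\mu(X)$. If that condition holds, then $\mu^-(A)\le\mu(A)\le\mu(X)=\mu^-(X)$ for all $0<A\le X$. If it fails, choose $A$ of least rank with $\mu(A)>\mu(X)$. Then $A$ is semistable in Chen's sense, so $\mu^-(A)=\mu(A)>\mu(X)\ge\mu^-(X)$.

Thus (HN2) is (H), and Theorem 2 gives the equivalence in Theorem 1.

Finally, assume (HN2) and let $0<Y\le X$. Let $Y_1$ and $X_1$ be the first steps of their HN flags. By (3), $\mu(Y)\le\mu(Y_1)\le\mu(X_1)$. If $\mu(Y)=\mu(X_1)$, then $Y$ is semistable, and (3) gives $Y\le X_1$. This is (HN1). ∎

**Example.** Take finite-dimensional $\mathbb R$-graded vector spaces over a field $k$ with no homogeneous component of dimension $1$ or $3$. Use the split exact sequences, $\operatorname{rk}=\dim$, and $\deg V=\sum_t t\dim V_t$. The semistable objects are the homogeneous ones, so (HN2) holds. In a fixed degree, a surjection $k^5\to k^4$ has no kernel, and two planes in $k^6$ meeting in a line have no least upper bound. So (HN2) implies neither (K) nor the lattice property.

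## 4. Proof of Theorem 3

Suppose the functorial subobjects exist, and let $\mu^-(X)>\lambda>\mu^+(Y)$. Then $F^\lambda X=X$ and $F^\lambda Y=0$, which gives (V).

Conversely, assume (V). We construct a torsion pair in the spirit of Dickson [Di]. Rank is bounded and strictly increasing on the subobjects of a given object. So every nonempty chain has a cofinal monotone sequence in either direction, and Zorn's lemma needs to be checked only on sequences.

**Step 1.** *$X\in\mathcal T_\lambda$ if and only if $X$ has no nonzero quotient $Y$ with $\mu^+(Y)<\lambda$.*

Necessity is clear. Conversely, let $Q$ be a nonzero quotient with $\mu(Q)<\lambda'<\lambda$. By (C) and Zorn's lemma there is a maximal $A\le Q$ with $d_{\lambda'}(A)\ge0$. Then $A\ne Q$, and by maximality $Y=Q/A$ lies in $\mathcal U_{\lambda'}$. Hence $\mu^+(Y)<\lambda$.

By Step 1 and (V), $\mathcal T_\lambda$ consists of the objects with no nonzero morphism to any $Y$ with $\mu^+(Y)<\lambda$. It is therefore closed under extensions.

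It is also closed under unions. Let $A\le X$ be the union of subobjects $A_n\in\mathcal T_\lambda$, and suppose $\mu^+(A/B)<\lambda$. Each $A_n$ maps to zero in $A/B$, hence in $X/B$. By (C) so does $A$, and therefore $A/B=0$.

**Step 2.** *If $Y\notin\mathcal U_\lambda$, then $Y$ has a nonzero subobject in $\mathcal T_\lambda$.*

Suppose first that some $B\le Y$ has $d_\lambda(B)>0$. By (C) and Zorn's lemma there is a minimal $B'\le B$ with $d_\lambda(B')\ge d_\lambda(B)$. It is nonzero, and its proper subobjects have smaller $d_\lambda$, so $B'\in\mathcal T_\lambda$. Otherwise $d_\lambda\le0$ on all subobjects of $Y$, and some $B\ne0$ has $d_\lambda(B)=0$. This $B$ lies in $\mathcal T_\lambda$.

**Step 3: existence.** By closure under unions, every $\mathcal T_\lambda$-subobject of $X$ lies below a maximal one, say $A$. By Step 2 and closure under extensions, $X/A\in\mathcal U_\lambda$.

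**Step 4.** $\operatorname{Hom}(\mathcal T_\lambda,\mathcal U_\lambda)=0$.

Let $f:X\to Y$ with $X\in\mathcal T_\lambda$ and $Y\in\mathcal U_\lambda$. Starting from $Y_0=Y$, use Step 3 to choose $Y_n\le Y_{n-1}$ with
$$Y_n\in\mathcal T_{\lambda-1/n},\qquad Y_{n-1}/Y_n\in\mathcal U_{\lambda-1/n}.$$
By (V), $f$ factors successively through every $Y_n$, hence through their intersection $Y_\infty$. By (C), $d_\lambda(Y_\infty)\ge0$. So $Y_\infty=0$ and $f=0$.

Step 4 shows that the subobject $F^\lambda X:=A$ of Step 3 is unique and functorial. Every $\mathcal T_\lambda$-subobject of $X$ is therefore $\le F^\lambda X$. In particular the filtration is decreasing.

**Proof of (a).** For $B\le X$ we have $F^\lambda B\le F^\lambda X$, and hence
$$d_\lambda(B)\le d_\lambda(F^\lambda B)\le d_\lambda(F^\lambda X).$$
The first inequality is strict unless $B=F^\lambda B$. This proves (a).

**Proof of (b).** Put $r(\lambda)=\operatorname{rk}F^\lambda X$ and $\varphi(\lambda)=\max_{B\le X}d_\lambda(B)$. The function $\varphi$ is finite, nonnegative and convex, hence continuous. The number $-r(\lambda)$ is a subgradient of $\varphi$ at $\lambda$.

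By (C), the intersection $A$ of the $F^{\lambda-1/n}X$ satisfies $d_\lambda(A)\ge\varphi(\lambda)$. So $A\le F^\lambda X$ by (a). Also $F^\lambda X$ factors through $A$. Hence $A=F^\lambda X$, which is left continuity.

For $n\ge1$ we have
$$\deg F^nX\ge n\,r(n)\ge0,\qquad \deg F^{-n}X-\deg X\ge n\big(\operatorname{rk}X-r(-n)\big)\ge0.$$
By (C) both left sides are bounded above. So $r(n)\to0$ and $r(-n)\to\operatorname{rk}X$. Thus the $F^nX$ have intersection $0$ and the $F^{-n}X$ have union $X$.

**Proof of (c).** Applying (C) again gives $\deg F^nX\to0$ and $\deg F^{-n}X\to\deg X$. In particular $\varphi(n)\to0$. Integrating the subgradient yields
$$\varphi(\lambda)=\int_\lambda^\infty r(t)\,dt=\int(t-\lambda)_+\,d\nu_X(t).$$
Therefore $\deg F^\lambda X=\int_{[\lambda,\infty)}t\,d\nu_X(t)$. Let $\lambda=-n\to-\infty$ and use monotone convergence.

**Proof of (d).** The union $A$ of the $F^{\lambda+1/n}X$ lies in $\mathcal T_\lambda$, so $A\le F^\lambda X$. By (C) and continuity of $\varphi$, $d_\lambda(A)=\varphi(\lambda)$. So $F^\lambda X/A$ lies in $\mathcal T_\lambda$ and has $d_\lambda=0$. If it is nonzero, it has $\mu^-=\mu^+=\lambda$. ∎

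**Remark.** Condition (C) cannot be dropped. On the intervals of $\mathbb Q\cap[0,1]$, put $\operatorname{rk}[a,b]=b-a$ and $\deg[a,b]=a^2-b^2$. Then $\mu^-([a,b])=-2b$ and $\mu^+([c,d])=-2c$, so (V) holds. But for irrational $\lambda\in(-2,0)$, the function $d_\lambda$ has no maximum on the subobjects of $[0,1]$.

## 5. Proof of Theorem 4

### 5.1 The category

Let $M$ be a von Neumann algebra with a faithful normal tracial state. A *module* is a Hilbert right $M$-module isomorphic to $H=pL^2(M)^k$, for a projection $p\in M_k(M)$. Submodules are closed. The algebra $\operatorname{End}(H)=pM_k(M)p$ has a faithful normal finite trace $\operatorname{Tr}$. Its projections correspond to the submodules $U$ of $H$, and $\dim U$ is the trace of the projection onto $U$.

We use the following standard facts; see [Ta, Chapter V] and [Lü].

- Submodules form a modular lattice, and $\dim(U\vee V)+\dim(U\wedge V)=\dim U+\dim V$.
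- Dimension is continuous along monotone sequences.
- If $f$ is an injective bounded module map, then $\dim\overline{f(U)}=\dim U$.

*Extension of scalars* along a unital trace-preserving inclusion $M\subset R$ replaces $H$ by $pL^2(R)^k$. It embeds $\operatorname{End}(H)$ in $pM_k(R)p$, preserving traces, joins and meets.

A *flag* $a$ on $H$ is a family $a^t=1_{[t,\infty)}(\widehat a)H$, where $\widehat a\in\operatorname{End}(H)$ is self-adjoint with finite spectrum. Put $\|a\|^2=\operatorname{Tr}\widehat a^{\,2}$ and
$$\deg a=\operatorname{Tr}\widehat a=-c\dim H+\int_{-c}^\infty\dim a^t\,dt\qquad(c\gg0).\tag{5}$$
For invertible $g\in\operatorname{End}(H)$, let $ga$ be the flag $(ga^t)_t$. A submodule $U$ inherits the flag $a^t\wedge U$, and $H/U$ inherits $(a^t\vee U)/U$.

Fix $n\ge1$. Objects are tuples $X=(H;a_1,\dots,a_n)$, with $\operatorname{rk}X=\dim H$ and $\deg X=\sum_i\deg a_i$. Morphisms are bounded module maps respecting the flags. Exact sequences are those isomorphic to $U\to H\to H/U$ with the inherited flags.

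Axiom (S1) is clear, and (S2) is the modular law. The dimension formula and (5) make the degree additive. Every subquotient $Q$ of $X$ satisfies
$$|\deg Q|\le \Big(\sum_i\|\widehat{a_i}\|_\infty\Big)\operatorname{rk}Q.\tag{6}$$
So (C) holds, with closed spans as unions.

A nonzero morphism $f:X\to Y$ induces an injective morphism $X/\ker f\to\overline{f(X)}$ with dense image. The two ranks agree, and by (5) the degree does not decrease. Hence $\mu^-(X)\le\mu^+(Y)$, which is (V).

So Theorem 3 applies. By (6) and left continuity, $F^\lambda X=1_{[\lambda,\infty)}(h_X)H$ for a unique bounded self-adjoint $h_X\in\operatorname{End}(H)$. By Theorem 3(c), $\operatorname{Tr}h_X=\deg X$.

### 5.2 Adding flags

A *decomposition* of $H$ is a finite family of submodules $H_\alpha$ with join $H$ and $\sum\dim H_\alpha=\dim H$. Put $H_I=\bigvee_{\alpha\in I}H_\alpha$. Subadditivity of dimension forces $\dim H_I=\sum_{\alpha\in I}\dim H_\alpha$. The dimension formula then gives $H_I\wedge H_J=H_{I\cap J}$. The decomposition *splits* a flag $x$, with weights $\xi_\alpha$, if $x^t=H_{\{\alpha:\,\xi_\alpha\ge t\}}$ for all $t$.

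Any two flags $x,a$ have a common splitting. To see this, list the steps of each flag increasingly, starting with $0$. Let $V_{ij}$ be the intersection of the $i$-th step of $x$ with the $j$-th step of $a$, and put
$$H_{ij}=V_{ij}\ominus(V_{i-1,j}\vee V_{i,j-1}).$$
By induction, the $H_{i'j'}$ with $i'\le i$ and $j'\le j$ span $V_{ij}$. Also
$$\dim H_{ij}=\dim V_{ij}-\dim V_{i-1,j}-\dim V_{i,j-1}+\dim V_{i-1,j-1},$$
and these numbers sum to $\dim H$.

Define $(x\dotplus a)^t=\bigvee_s(x^s\wedge a^{t-s})$. In a common splitting with weights $\xi_\alpha$ and $\eta_\alpha$, this flag has weights $\xi_\alpha+\eta_\alpha$. Put $\langle x,a\rangle=\sum\xi_\alpha\eta_\alpha\dim H_\alpha$. For $\varepsilon>0$, let $\varepsilon a$ be the flag with weights $\varepsilon\eta_\alpha$. Then
$$\deg(x\dotplus a)=\deg x+\deg a,\qquad\|x\dotplus\varepsilon a\|^2=\|x\|^2+2\varepsilon\langle x,a\rangle+\varepsilon^2\|a\|^2.\tag{7}$$

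Write $a_Q$ for the flag inherited by a quotient $Q$. Each step of $(x\dotplus a)_Q$ is contained in the corresponding step of $x_Q\dotplus a_Q$. So
$$\deg(x\dotplus a)_Q\le\deg x_Q+\deg a_Q.\tag{8}$$
Finally, $\deg a_{H/x^u}=\sum_{\xi_\alpha<u}\eta_\alpha\dim H_\alpha$. If $\widehat x\le0$, integrating over $u$ gives
$$-\langle x,a\rangle=\int_{-\infty}^0\deg a_{H/x^u}\,du.\tag{9}$$

### 5.3 Proof of (a)

Let $X=(H;a_i)$ be an object over $M$ and $Y=(K;b_i)$ an object over $N$. To prove both assertions at once, fix a trace-preserving inclusion $M\bar\otimes N\subset R$, and let $L$ be $H\otimes K$ with scalars extended to $R$.

For flags $x$ on $H$ and $y$ on $K$, define a flag on $L$ by $(x\otimes y)^t=\bigvee_sx^s\otimes y^{t-s}$. Its operator is $\widehat x\otimes1+1\otimes\widehat y$. Put $X\otimes Y=(L;a_i\otimes b_i)$.

Tensor products of decompositions are decompositions, and the weights add. Hence
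$$(x\dotplus\varepsilon a)\otimes(y\dotplus\varepsilon b)=(x\otimes y)\dotplus\varepsilon(a\otimes b).\tag{10}$$

**Lemma 6.** *If $X\in\mathcal T_s$ and $Y\in\mathcal T_t$, then $X\otimes Y\in\mathcal T_{s+t}$.*

The proof adapts the optimal-filtration method of Totaro [To] and Cornut [Co]. Approximate minimizers remove the need for an optimal filtration to exist.

*Proof.* Shifting the weights of $a_1$ and $b_1$, we may assume $s=t=0$. Let $Q$ be any quotient of the $R$-module $L$. Put
$$\psi(x,y)=\deg(x\otimes y)_Q,\qquad\Phi(x,y)=\psi(x,y)+\tfrac12\|x\|^2+\tfrac12\|y\|^2.$$
We must show that $\deg Q=\sum_i\psi(a_i,b_i)$ is nonnegative.

Replacing the positive weights of $x$ and $y$ by $0$ does not increase $\Phi$. When $\widehat x,\widehat y\le0$, the flag $x\otimes y$ has nonpositive degree on every submodule. In that case
$$\psi(x,y)\ge\deg(x\otimes y)=\dim K\,\deg x+\dim H\,\deg y.$$
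By Cauchy–Schwarz, $\Phi$ is therefore bounded below.

Given $\varepsilon>0$, choose flags with $\widehat x,\widehat y\le0$ and $\Phi(x,y)\le\inf\Phi+\varepsilon^2$. By (7), (8) and (10), for each $i$,
$$\begin{aligned}-\varepsilon^2&\le\Phi(x\dotplus\varepsilon a_i,\,y\dotplus\varepsilon b_i)-\Phi(x,y)\\&\le\varepsilon\big(\psi(a_i,b_i)+\langle x,a_i\rangle+\langle y,b_i\rangle\big)+\tfrac{\varepsilon^2}2\big(\|a_i\|^2+\|b_i\|^2\big).\end{aligned}$$
Since $X,Y\in\mathcal T_0$, equation (9) gives $\sum_i\langle x,a_i\rangle\le0$ and $\sum_i\langle y,b_i\rangle\le0$. Summing over $i$, we obtain
$$\deg Q\ge-\varepsilon\Big(n+\tfrac12\sum_i(\|a_i\|^2+\|b_i\|^2)\Big).$$
Let $\varepsilon\to0$. ∎

By Lemma 6 and functoriality, $F^sX\otimes F^tY$ maps into $F^{s+t}(X\otimes Y)$. Put $h=h_{X\otimes Y}$ and $h'=h_X\otimes1+1\otimes h_Y$. The range of $1_{(\lambda,\infty)}(h')$ is the join of the $F^sX\otimes F^tY$ with $s+t>\lambda$. By left continuity,
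$$1_{[\lambda,\infty)}(h')\le1_{[\lambda,\infty)}(h)\qquad\text{for all }\lambda.$$

The integral over $\lambda$ of the trace of the difference is $\operatorname{Tr}h-\operatorname{Tr}h'$. This is zero, because both traces equal $\deg(X\otimes Y)$. So the projections agree for almost all $\lambda$, and by left continuity for all $\lambda$. Thus $h=h'$.

Taking $N=K=\mathbb C$ and $\widehat{b_i}=0$ gives invariance under extension of scalars. ∎

### 5.4 Proof of (b)

Let $E=\operatorname{End}(H)$. Shifting the weights and $\lambda$, we may assume that all $\widehat{a_i}\ge0$. Each $\widehat{a_i}$ is then a positive combination of the projections onto its steps. List all these projections as $p_j$, with coefficients $w_j>0$. Let $g\cdot p$ denote the projection onto $gpH$. Identifying submodules with projections, we have
$$d_\lambda(p)=\sum_jw_j\operatorname{Tr}(p\wedge p_j)-\lambda\operatorname{Tr}p,\qquad S(g):=\sum_i\widehat{ga_i}=\sum_jw_j\,g\cdot p_j .$$
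Put $\kappa=\inf_g\operatorname{Tr}(S(g)-\lambda)_+$. By Theorem 3(c), we must prove $\max_pd_\lambda(p)=\kappa$.

An invertible $g$ preserves dimensions and intersections, and $\operatorname{Tr}(p\wedge q)\le\operatorname{Tr}(pq)$. Therefore
$$d_\lambda(p)\le\operatorname{Tr}\big((g\cdot p)(S(g)-\lambda)\big)\le\operatorname{Tr}(S(g)-\lambda)_+ .$$
This gives $\max_p d_\lambda(p)\le\kappa$.

For the reverse inequality we use a gradient iteration for a Kempf–Ness function; compare [HS] in finite dimension. An ultrapower replaces compactness, and part (a) brings the result back to $E$.

**The iteration.** Put $J(g,p)=\operatorname{Tr}\log(pg^*gp+1-p)$. This is twice the logarithm of the Fuglede–Kadison determinant of the isomorphism $g:pH\to gpH$. That determinant is multiplicative on isomorphisms: this follows from [FK] after identifying the modules by polar decomposition. Hence
$$J(g'g,p)=J(g',g\cdot p)+J(g,p).$$
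For projections $p,q$ and $0<\eta\le1$, we have, uniformly in $p$ and $q$,
$$J(e^{-\eta q/2},p)=\operatorname{Tr}\log\big(1-(1-e^{-\eta})pqp\big)=-\eta\operatorname{Tr}(pq)+O(\eta^2).$$
So the function $f(g)=\lambda J(g,1)-\sum_jw_jJ(g,p_j)$ satisfies
$$f(e^{-\eta q/2}g)-f(g)\ge\eta\operatorname{Tr}\big(q(S(g)-\lambda)\big)-c\eta^2,$$
with $c$ independent of $g$, $q$ and $\eta$.

Fix $\eta$. Put $g_0=1$ and $g_{m+1}=e^{-\eta q_m/2}g_m$, where $q_m=1_{(\lambda,\infty)}(S(g_m))$. Then $f(g_m)\ge m\eta(\kappa-c\eta)$ and $e^{-m\eta}\le g_m^*g_m\le1$. For $m\ge1$ write
$$g_m^*g_m=e^{-m\eta x_m},\qquad p_jg_m^*g_mp_j+1-p_j=e^{-m\eta y_{j,m}},$$
where $0\le x_m\le1$ and $0\le y_{j,m}\le p_j$. The bound on $f(g_m)$ becomes
$$\sum_jw_j\operatorname{Tr}y_{j,m}-\lambda\operatorname{Tr}x_m\ge\kappa-c\eta.\tag{11}$$

**The limit.** Let $\omega$ be a free ultrafilter. Let $x$ and $y_j$ be the classes of $(x_m)$ and $(y_{j,m})$ in the tracial ultrapower $E^\omega$. We claim that
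$$1_{(t,\infty)}(y_j)\le p_j\wedge1_{[t,\infty)}(x)\qquad(t>0).\tag{12}$$

For $0<s<t$, put $u=1_{[0,s]}(x_m)$ and $v=1_{[t,\infty)}(y_{j,m})\le p_j$. Then
$$e^{-m\eta s}\,vuv\le vg_m^*g_mv\le e^{-m\eta t}v.$$
Hence $\|uv\|_\infty^2\le e^{-m\eta(t-s)}$, which tends to $0$. It follows that $\alpha(x)\beta(y_j)=0$ for all continuous functions $\alpha$ supported in $(-\infty,s]$ and $\beta$ supported in $[t,\infty)$. So $1_{(-\infty,s)}(x)\,1_{(t,\infty)}(y_j)=0$. Letting $s\uparrow t$ and using $0\le y_j\le p_j$ proves (12).

For $0\le z\le1$ we have $\operatorname{Tr}z=\int_0^1\operatorname{Tr}1_{(t,\infty)}(z)\,dt$. So (11) and (12) give
$$\kappa-c\eta\le\int_0^1d_\lambda\big(1_{[t,\infty)}(x)\big)\,dt\le\max_{p\in\operatorname{Proj}(E^\omega)}d_\lambda(p).$$

Now $E^\omega$ is the endomorphism algebra of $H$ with scalars extended to $M^\omega$. By (a) and Theorem 3(c), the last maximum is $\operatorname{Tr}(h_X-\lambda)_+$, which is also the maximum over the projections of $E$. Letting $\eta\to0$ proves the formula.

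For the final assertion take $\lambda=\mu(X)$. Then $S(g)-\lambda$ has trace zero, so $\|S(g)-\lambda\|_1=2\operatorname{Tr}(S(g)-\lambda)_+$. Also $\max_pd_\lambda(p)=0$ exactly when $\mu^+(X)=\mu(X)$. ∎

### 5.5 Proof of (c)

Every rational scalar in $[2,3]$ is a sum of five projections in a matrix algebra. This is known [KRS], and we include a short construction.

Let $\alpha=l/k\in[0,1]$ and $x_j=j\alpha-\lfloor j\alpha\rfloor$. Let $p\in M_k(\mathbb C)$ be the diagonal projection with entries $\lfloor j\alpha\rfloor-\lfloor(j-1)\alpha\rfloor$. Then
$$\alpha\cdot1-p=\sum_{j=1}^{k-1}x_j(E_{jj}-E_{j+1,j+1}).$$
Each block $\operatorname{diag}(x_j,-x_j)$ is a difference of two rank-one projections. Grouping odd and even $j$ gives $\alpha\cdot 1=p+q_1-q_2+q_3-q_4$ with projections $q_i$. Thus
$$(\alpha+2)\cdot1=p+q_1+(1-q_2)+q_3+(1-q_4).$$

Let $\nu$ be a probability measure on $[2,3]$. Approximate it weakly by finitely supported probability measures $\nu_m$ on the rationals in $[2,3]$. Weighted direct sums of the matrix examples give tracial algebras with five projections whose sum is central and has distribution $\nu_m$. Their ultraproduct $(M,\tau)$ contains projections $p_1,\dots,p_5$ whose sum $z$ is central with distribution $\nu$.

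Take $H=L^2(M)$ and $\widehat{a_i}=p_i$. For every projection $q\in M$,
$$d_\lambda(q)\le\tau\big(q(z-\lambda)\big)\le\tau\big((z-\lambda)_+\big).$$
Equality holds for the central projection $q=1_{[\lambda,\infty)}(z)$. By Theorem 3(c), $\int(t-\lambda)_+\,d\nu_X=\int(t-\lambda)_+\,d\nu$ for all $\lambda$. Hence $\nu_X=\nu$. ∎
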